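# The C\*-algebras of Markov–Dyck shifts: structure, classification and range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the C\*-algebra of the Markov–Dyck shift of an irreducible 0–1 matrix with condition (I) is a Kirchberg algebra, uniquely determined by certain relations. We determine exactly which Kirchberg algebras arise, and classify them by two finitely generated abelian groups read off from the matrix. We also remove both hypotheses from the uniqueness theorem, and compute the ideals and the K-theory for every matrix without zero rows or columns.

## 1. Introduction

Throughout, $A$ is an $N\times N$ matrix, $N\ge1$, with entries in $\{0,1\}$ and no zero row or column. A word $\mu=\mu_1\cdots\mu_k$ is *admissible* if $A(\mu_i,\mu_{i+1})=1$ for all $i<k$. Let $m_k$ be the number of admissible words of length $k$. We write $\mathbb Z^{(\kappa)}$ for the free abelian group of rank $\kappa\in\{0,1,\dots,\infty\}$, and $\mathbb Z/0=\mathbb Z$. A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite C\*-algebra.

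Given partial isometries $S_1,\dots,S_N,T_1,\dots,T_N$ in a unital C\*-algebra, put
$$E_\mu=S_{\mu_1}^*\cdots S_{\mu_k}^*S_{\mu_k}\cdots S_{\mu_1},\qquad E_\emptyset=1.$$
They form an *$A$-family* if
$$\sum_j(S_jS_j^*+T_jT_j^*)=1,\tag{R1}$$
$$\sum_jS_j^*S_j=1,\tag{R2}$$
$$T_i^*T_i=\sum_jA(i,j)S_j^*S_j,\tag{R3}$$
$$E_\mu=\sum_jA(j,\mu_1)S_jS_j^*E_\mu S_jS_j^*+T_{\mu_1}E_{\mu_2\cdots\mu_k}T_{\mu_1}^*\tag{R4}$$
for all $i$ and all admissible $\mu$ of length $k\ge1$. (Remark 7.1 discusses the case $k=1$.)

Let $\mathcal D_A$ be the universal C\*-algebra of an $A$-family. It is the algebra $\mathcal O_{\mathfrak L^{Ch(D_A)}}$ of the Cantor horizon $\lambda$-graph system of the Markov–Dyck shift $D_A$; see Section 2.

### Previous results

Suppose that $A$ is irreducible and satisfies condition (I), that is, it is not a permutation matrix. Matsumoto [M1, Theorem 1.1] proved that $\mathcal D_A$ is then a unital Kirchberg algebra, uniquely determined by the relations. He also expressed its K-groups as the kernel and cokernel of an endomorphism of a free abelian group of infinite rank.

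These groups have been evaluated in two cases.

* For the all-ones matrix, Krieger and Matsumoto [KM] (see also [M2]) found $K_0\cong\mathbb Z/N\oplus\mathbb Z^{(\infty)}$ and $K_1=0$.
* For the Fibonacci matrix $F=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, Matsumoto [M3] found $K_0\cong\mathbb Z^{(\infty)}$ and $K_1=0$.

Those papers write the free parts in terms of integer-valued continuous functions on a Cantor set. Later, [M4] placed $\mathcal D_A$ in the theory of normal subshifts, under the same hypotheses on $A$, and [M5] computed the strong extension groups in the all-ones case. To my knowledge, the K-groups for general $A$, the isomorphism classes, and the structure for reducible $A$ have not been determined before.

### New results

Call $J\subseteq\{1,\dots,N\}$ *invariant* if
$$i\in J\iff A(i,j)=1\text{ for some }j\in J.$$
The submatrix $A_J$ indexed by an invariant set has no zero row or column. For $J=\emptyset$ put $\mathcal D_{A_J}=0$.

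**Theorem A.** *The following hold for every $A$.*

1. *Every $A$-family with all $S_i\ne0$ generates a C\*-algebra canonically isomorphic to $\mathcal D_A$.*
2. *The map $I\mapsto J=\{i:S_i\notin I\}$ is a bijection from the closed ideals of $\mathcal D_A$ onto the invariant sets, and $\mathcal D_A/I\cong\mathcal D_{A_J}$. The algebra $\mathcal D_A$ is simple if and only if $A$ is irreducible.*
3. *$\mathcal D_A$ is separable, nuclear and purely infinite, has real rank zero, and satisfies the UCT.*
4. *The relations can be replaced by finitely many \*-polynomial relations in the $S_i,T_i$ if and only if $A$ is a permutation matrix.*

Let $Q_A$ be the abelian group with generators $e_1,\dots,e_N,z$ and relations
$$e_k-e_j+\sum_iA(i,j)e_i=z\qquad\text{whenever }A(j,k)=1.\tag{1}$$
Put $P_A=Q_A/\langle z\rangle$ and $\kappa=\sup_{l\ge1}(m_{l+1}-m_l)$.

**Theorem B.** *For every $A$,*
$$K_0(\mathcal D_A)\cong P_A\oplus\mathbb Z^{(\kappa)},\qquad K_1(\mathcal D_A)\cong\mathbb Z^{\operatorname{rank}P_A}.$$

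The main result identifies all the algebras in Matsumoto's theorem.

**Theorem C.** *Let $A$ and $A'$ range over the irreducible non-permutation matrices of all sizes.*

1. *$\mathcal D_A$ and $\mathcal D_{A'}$ are stably isomorphic if and only if $P_A\cong P_{A'}$.*
2. *$\mathcal D_A\cong\mathcal D_{A'}$ if and only if $P_A\cong P_{A'}$ and $Q_A\cong Q_{A'}$.*
3. *A C\*-algebra $\mathcal B$ is isomorphic to some $\mathcal D_A$ if and only if it is a unital UCT Kirchberg algebra with*
$$K_0(\mathcal B)\cong H\oplus\mathbb Z^{(\infty)},\qquad K_1(\mathcal B)\cong\mathbb Z^r,$$
*where $H$ is a finite abelian group and $0\le r<\infty$. There is no restriction on the class of the unit, and $A$ can be chosen primitive.*

Thus $K_1$ can have any finite rank, although it vanishes in the previously computed cases. None of these algebras is stably isomorphic to a Cuntz–Krieger algebra, since $K_0$ is never finitely generated. Both isomorphism problems reduce to Smith normal forms, so they are decidable in polynomial time [KB].

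For most matrices the invariant is a pair of integers.

**Corollary D.** *Let $A$ be an irreducible non-permutation matrix with $A^tA$ irreducible, and let $d_1,\dots,d_N$ be its column sums. Put*
$$g=\gcd_j d_j,\qquad h=\gcd_{i,j}(d_i-d_j).$$
*Then $K_0(\mathcal D_A)\cong\mathbb Z/g\oplus\mathbb Z^{(\infty)}$ and $K_1(\mathcal D_A)=0$. Among such matrices, $(g,h)$ is a complete isomorphism invariant of $\mathcal D_A$.*

*The proportion of all $N\times N$ 0–1 matrices with $\mathcal D_A\cong\mathcal D_F$ tends to $1$ as $N\to\infty$.*

## 2. A reformulation of the relations

This section is essentially [M1, §§3–4], arranged so that no further hypothesis on $A$ is used.

Let $X$ be the space of admissible sequences $x_1x_2\cdots$, with shift $\sigma$. Let $\chi_\mu$ be the indicator function of the cylinder of $\mu$, which is zero if $\mu$ is inadmissible. Put $q_i=\sum_jA(i,j)\chi_j$.

For $\gamma$ in the alphabet $\Sigma=\{\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N\}$, define \*-endomorphisms $\rho_\gamma$ of $C(X)$ by
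$$\rho_{\alpha_i}(f)=\chi_i\cdot(f\circ\sigma),\qquad
\rho_{\beta_i}(f)(x)=\begin{cases}f(ix)&\text{if }A(i,x_1)=1,\\0&\text{otherwise.}\end{cases}$$
Thus $\rho_{\alpha_i}(\chi_\mu)=\chi_{i\mu}$ and $\rho_{\beta_i}(\chi_\mu)=\delta_{i,\mu_1}q_i\chi_{\mu_2\cdots\mu_k}$. Write $s_{\alpha_i}=S_i$ and $s_{\beta_i}=T_i$.

**Lemma 2.1.** *Elements $s_\gamma$ form an $A$-family if and only if there is a unital \*-homomorphism $\pi$ on $C(X)$ such that*
$$\sum_\gamma s_\gamma s_\gamma^*=1,\qquad s_\gamma^*\pi(f)s_{\gamma'}=\delta_{\gamma,\gamma'}\pi(\rho_\gamma f).\tag{2}$$
*In that case $\pi(\chi_\mu)=E_\mu$ and $\pi(f)s_\gamma=s_\gamma\pi(\rho_\gamma f)$.*

*Proof.* Take an $A$-family. By (R1), the projections $s_\gamma s_\gamma^*$ are mutually orthogonal. Compressing (R4) for $\mu=i$ by $S_j$ gives $E_{ji}=A(j,i)E_{ji}$. Hence $S_iS_j=0$ when $A(j,i)=0$, and so $E_\mu=0$ for inadmissible $\mu$.

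Together with (R4), this shows that every $E_\mu$ commutes with every $s_\gamma s_\gamma^*$. By induction, $E_{j\mu}=S_j^*E_\mu S_j$ is a projection. By (R2), $E_\mu=\sum_jE_{\mu j}$. So $\chi_\mu\mapsto E_\mu$ defines a unital \*-homomorphism $\pi$.

Consider the second identity of (2) for $f=\chi_\mu$. For $\gamma\ne\gamma'$ it follows from the commutation just proved. For $\gamma=\gamma'=\alpha_i$ it is the definition of $E_{i\mu}$. For $\gamma=\gamma'=\beta_i$ it follows by compressing (R4) by $T_i$ and using (R3).

Conversely, assume (2). The $s_\gamma$ are partial isometries, and $E_\mu=\pi(\chi_\mu)$ by induction. Relations (R1)–(R3) follow. Inserting $1=\sum s_{\gamma'}s_{\gamma'}^*$ on the left gives $\pi(f)s_\gamma=s_\gamma\pi(\rho_\gamma f)$. Hence $\pi(f)=\sum_\gamma s_\gamma\pi(\rho_\gamma f)s_\gamma^*$, which for $f=\chi_\mu$ is (R4). ∎

Written out for $f=\chi_\mu$, the relations (2) are equivalent to the defining relations (3.1)–(3.4) of $\mathcal O_{\mathfrak L^{Ch(D_A)}}$ in [M1].

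They are also the defining relations of the Cuntz–Pimsner algebra of the Hilbert $C(X)$-module $\bigoplus_\gamma\rho_\gamma(1)C(X)$ with left action $\bigoplus_\gamma\rho_\gamma$. This module is full and finitely generated projective, and the left action is unital and injective.

We use the following standard facts about such algebras [Pi], [Ka]. The coefficient algebra embeds, so we regard $C(X)\subseteq\mathcal D_A$; in particular every $S_i$ is nonzero in $\mathcal D_A$. Nuclearity and the UCT pass from $C(X)$ to $\mathcal D_A$. Since $K_1(C(X))=0$, Pimsner's six-term sequence becomes
$$0\to K_1(\mathcal D_A)\to C(X,\mathbb Z)\xrightarrow{\ \Delta\ }C(X,\mathbb Z)\to K_0(\mathcal D_A)\to0.\tag{3}$$
Here the map onto $K_0$ sends $\chi_\mu$ to $[E_\mu]$, and $\Delta=\sum_\gamma\rho_\gamma-\mathrm{id}$. Explicitly,
$$(\Delta f)(x)=f(\sigma x)-f(x)+\sum_{\sigma y=x}f(y).$$

## 3. Proof of Theorem A(1)–(3)

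**Lemma 3.1.** *Each $E_j$ is a properly infinite projection in $\mathcal D_A$.*

*Proof.* Choose $i$ with $A(i,j)=1$, and put $v=T_jS_j$ and $w=S_iT_iE_j$. By Lemma 2.1,
$$v^*v=S_j^*q_jS_j=E_j,\qquad w^*w=E_jq_iE_j=E_j.$$
Also $E_jT_j=T_j$ and $E_jS_iT_i=S_iE_{ij}T_i=S_iT_iE_j$. So the ranges of $v$ and $w$ lie under $E_j$. They are orthogonal because $T_j^*S_i=0$. ∎

The next lemma follows Cuntz's method [C]. Condition (I) is not needed, because a run of $\beta$'s followed by one $\alpha$ cannot overlap itself.

**Lemma 3.2.** *For every nonzero positive $a\in\mathcal D_A$ there are $x\in\mathcal D_A$ and $j$ with $x^*ax=E_j$.*

*Proof.* For a word $v$ over $\Sigma$, let $s_v$ be the corresponding product of generators. By (2), $s_v^*s_w=0$ for distinct words of equal length. The dense \*-algebra generated by the $s_\gamma$ is spanned by the elements $s_vfs_w^*$ with $f$ locally constant, and
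$$s_vfs_w^*=\sum_\gamma s_{v\gamma}\,\rho_\gamma(f)\,s_{w\gamma}^*.\tag{4}$$
Averaging the gauge action $s_\gamma\mapsto\zeta s_\gamma$, $|\zeta|=1$, gives a faithful conditional expectation $\Phi$. It kills the terms with $|v|\ne|w|$ and fixes the others.

Normalize $a$ so that $\|\Phi(a)\|=1$. Choose a positive $b$ in the dense \*-algebra with $\|a-b\|<1/4$. Then $\lambda=\|\Phi(b)\|>3/4$. By (4), there are $n,m\ge1$ such that $b$ is a sum of terms $s_vfs_w^*$ with $\min(|v|,|w|)=n$ and $\max(|v|,|w|)\le n+m$.

The map $c\mapsto(s_v^*cs_w)_{|v|=|w|=n}$ is an injective \*-homomorphism. It sends $\Phi(b)$ to a positive matrix of locally constant functions. So there is an admissible word $\mu$, of length $k\ge m$, on whose cylinder this matrix is constant and has norm $\lambda$. Let $(c_v)$ be a unit eigenvector for $\lambda$, and put $y=\sum_vc_vs_v\chi_\mu$.

Then $\|y\|\le1$ and $y^*\Phi(b)y=\lambda\chi_\mu$. The element $y^*(b-\Phi(b))y$ is a sum of terms $s_wf$ and adjoints of such terms, with $1\le|w|\le m$.

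Put $j=\mu_k$ and $\eta=\beta_{\mu_1}\cdots\beta_{\mu_k}\alpha_j$. Then
$$s_\eta^*\chi_\mu s_\eta=S_j^*q_jS_j=E_j.$$
If $1\le|w|\le m$, the letter in position $k+1$ is a $\beta$ in $w\eta$ and an $\alpha$ in $\eta$. Since $fs_\eta=s_\eta f'$ for some $f'\in C(X)$, we get $s_\eta^*s_wfs_\eta=s_\eta^*s_{w\eta}f'=0$.

Thus $x_0=ys_\eta$ is a contraction with $x_0=x_0E_j$ and $x_0^*bx_0=\lambda E_j$. It follows that $x_0^*ax_0\ge\frac12E_j$. Take $x=x_0(x_0^*ax_0)^{-1/2}$, with the inverse computed in $E_j\mathcal D_AE_j$. ∎

**Proof of A(1).** By Lemma 3.2, every nonzero ideal contains some $E_j$. So a \*-homomorphism that kills no $S_j$ is injective. ∎

**Proof of A(2).** Take any $A$-family and let $J=\{i:S_i\ne0\}$. Suppose $A(i,j)=1$ for some $j\in J$. Then $T_i\ne0$ by (R3), so $E_i\ge T_iT_i^*$ is nonzero. If there is no such $j$, then $T_i=0$ by (R3), and $E_i=(T_iS_i)^*T_iS_i=0$. Hence $J$ is invariant, and $S_i=T_i=0$ for $i\notin J$.

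For invariant $J$, the $A$-families vanishing off $J$ are exactly the $A_J$-families extended by zero. Indeed, (R3) for $i\notin J$ reads $0=0$, as does (R4) for a word with a letter outside $J$. The remaining relations are those of $A_J$. So there is a canonical surjection $\theta_J:\mathcal D_A\to\mathcal D_{A_J}$, and $\theta_J(S_i)\ne0$ exactly when $i\in J$.

Let $I$ be an ideal and $J=\{i:S_i\notin I\}$. The quotient map factors through $\theta_J$, and the induced map $\mathcal D_{A_J}\to\mathcal D_A/I$ is injective by A(1). Hence $I=\ker\theta_J$. This proves the bijection.

If $A$ is irreducible, the only nonempty invariant set is $\{1,\dots,N\}$. Conversely, suppose this is the only one. In the graph of $A$, the vertices having a path to a given cycle form a nonempty invariant set, so every vertex leads to every cycle. Every vertex is also reached from a cycle, since $A$ has no zero column. So $A$ is irreducible. ∎

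**Proof of A(3).** Separability is clear, and nuclearity and the UCT were noted in Section 2.

A C\*-algebra is purely infinite if every nonzero hereditary subalgebra of every quotient contains an infinite projection [KR, Proposition 4.7]. Every nonzero quotient of $\mathcal D_A$ is some $\mathcal D_{A_J}$, so Lemmas 3.1 and 3.2 apply to it. With $x$ as in Lemma 3.2, the element $a^{1/2}xx^*a^{1/2}$ is a projection equivalent to $E_j$. It is therefore infinite, and it lies in the hereditary subalgebra generated by $a$.

By [PR, Theorem 4.2], a separable purely infinite algebra with finitely many ideals has real rank zero if $K_0(I)\to K_0(I/I')$ is onto for all ideals $I'\subseteq I$. By A(2) and (3), the group $K_0(\mathcal D_A/I')$ is generated by the classes $[E_\mu]$, so $K_0(\mathcal D_A)$ maps onto it. Therefore $K_1(I')\to K_1(\mathcal D_A)$ is injective, and hence so is $K_1(I')\to K_1(I)$. Exactness gives the required surjectivity. ∎

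Part (4) is proved in Section 7.

## 4. Proof of Theorem B

For $l\ge1$, let $V_l\cong\mathbb Z^{m_l}$ be the group of functions in $C(X,\mathbb Z)$ that depend only on the first $l$ coordinates. Then $C(X,\mathbb Z)=\bigcup_lV_l$ and $\Delta V_l\subseteq V_{l+1}$. The quotient $V_{l+1}/V_l$ is torsion-free, hence free of rank $\kappa_l=m_{l+1}-m_l$.

**Lemma 4.1.** *For $l\ge2$, the map $\bar\Delta_l:V_l/V_{l-1}\to V_{l+1}/V_l$ induced by $\Delta$ is injective, and its cokernel is free of rank $\kappa_l-\kappa_{l-1}$.*

*Proof.* For $f\in V_l$, the last two terms in the formula for $\Delta f$ lie in $V_l$. So $\bar\Delta_l$ is induced by $f\mapsto f\circ\sigma$. By the Smith normal form, it suffices to show that $\bar\Delta_l$ is injective modulo every prime $p$.

Let $f:X\to\mathbb Z/p$ be such that $f$ and $f\circ\sigma$ both depend only on the first $l$ coordinates. We must show that $f$ depends only on the first $l-1$. Let $x,y$ agree in their first $l-1\ge1$ coordinates, and choose $i$ with $A(i,x_1)=1$. Then $ix$ and $iy$ lie in $X$ and agree in their first $l$ coordinates. Therefore
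$$f(x)=(f\circ\sigma)(ix)=(f\circ\sigma)(iy)=f(y).\qquad∎$$

Put $G_l=V_{l+1}/\Delta V_l$. For $l\ge2$, the snake lemma gives $\ker(\Delta|_{V_l})=\ker(\Delta|_{V_{l-1}})$ and an exact sequence
$$0\to G_{l-1}\to G_l\to\mathbb Z^{\kappa_l-\kappa_{l-1}}\to0.$$
These sequences split, and $\kappa_l$ is nondecreasing with supremum $\kappa$. Also $\operatorname{coker}\Delta=\varinjlim G_l$.

Let $M:V_1\to V_2$ be the restriction of $\Delta$. Let $u_A$ be the class of the constant function $\mathbf 1$ in $G_1=\operatorname{coker}M$. From (3) we obtain
$$K_1(\mathcal D_A)\cong\ker M,\qquad
(K_0(\mathcal D_A),[1])\cong\bigl(G_1\oplus\mathbb Z^{(\kappa-\kappa_1)},(u_A,0)\bigr).\tag{5}$$

The $m_2\times m_1$ matrix $M$ is given by
$$(Mf)(jk)=f(k)-f(j)+\sum_iA(i,j)f(i).$$
Comparing with (1), we have $P_A=\operatorname{coker}(M^t)$ and $Q_A=\operatorname{coker}([M\mid-\mathbf 1]^t)$.

For an integer $m\times n$ matrix $R$ with $m\ge n$, the Smith normal form shows that $\operatorname{coker}R\cong\operatorname{coker}(R^t)\oplus\mathbb Z^{m-n}$. It also shows that $\ker R$ is free of the same rank as $\operatorname{coker}(R^t)$. Hence $G_1\cong P_A\oplus\mathbb Z^{\kappa_1}$ and $\ker M\cong\mathbb Z^{\operatorname{rank}P_A}$. With (5), this proves Theorem B. ∎

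**Example 4.2.** Let $A$ be a cyclic permutation matrix of order $N$, a case excluded in [M1]. By Theorem A, $\mathcal D_A$ is still a Kirchberg algebra. Here $\kappa=0$, and $[1]=0$ because $\Delta\mathbf 1=\mathbf 1$. The group
$$P_A=\mathbb Z[t]/(t^N-1,\ t^2-t+1)$$
is $0$, $\mathbb Z/3$, $(\mathbb Z/2)^2$ or $\mathbb Z^2$ according as $\gcd(N,6)$ is $1$, $2$, $3$ or $6$. By the classification theorem recalled next, there are exactly four simple algebras $\mathcal D_A$ besides those in Theorem C.

## 5. Classification

We use the Kirchberg–Phillips theorem [Ph]. Unital UCT Kirchberg algebras are classified up to isomorphism by $(K_0,[1],K_1)$, and up to stable isomorphism by $(K_0,K_1)$.

Matsumoto and Sogabe [MS] encoded the position of the unit of a Cuntz–Krieger algebra by a second abelian group, and we follow that idea. The underlying algebraic fact is known; we include a proof.

**Lemma 5.1.** *Let $G$ be a finitely generated abelian group and $u,u'\in G$. If $G/\langle u\rangle\cong G/\langle u'\rangle$, then some automorphism of $G$ sends $u$ to $u'$.*

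*Proof.* Write $G=H\oplus\mathbb Z^k$ with $H$ finite. After moving each element by an automorphism, we have $u=(t,d\varepsilon)$ and $u'=(t',d'\varepsilon)$, where $\varepsilon$ is the first basis vector and $d,d'\ge0$. If $k=0$, take $d=d'=0$.

The rank of $G/\langle u\rangle$ detects whether $d=0$. If $d>0$, its torsion subgroup has order $d|H|$. Hence $d=d'$.

For $n\ge1$, the order of $u$ in $G/nG$ is $|G/nG|\big/|(G/\langle u\rangle)\otimes\mathbb Z/n|$, so it equals the order of $u'$ in $G/nG$. Let $\mathbb Z/n$ be a summand in a cyclic decomposition of $H$. The order of the component of $t'$ in this summand divides the order of $u$ in $G/nG$. Since $\mathbb Z/n$ is injective as a module over itself, some homomorphism $G\to\mathbb Z/n$ sends $u$ to that component.

Together these give a homomorphism $G\to H$ sending $u$ to $t'$. Its restriction $\varphi\in\operatorname{End}H$ satisfies $\varphi t\equiv t'\pmod{dH}$. By symmetry there is $\psi\in\operatorname{End}H$ with $\psi t'\equiv t\pmod{dH}$.

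The elements $\varphi$ and $1-\psi\varphi$ generate $\operatorname{End}H$ as a left ideal. Finite rings have stable rank one, so $\theta=\varphi+\tau(1-\psi\varphi)$ is invertible for some $\tau\in\operatorname{End}H$. Then $t'=\theta t+dc$ for some $c\in H$. The automorphism $(s,y)\mapsto(\theta s+y_1c,\,y)$ sends $u$ to $u'$; for $k=0$, use $\theta$ itself. ∎

Now let $A$ be irreducible and not a permutation matrix. Then $\kappa_1\ge1$. Moreover $m_l$ grows exponentially, so $\kappa=\infty$. The Smith normal form argument of Section 4, applied to $M$ and to $[M\mid-\mathbf 1]$, gives
$$G_1\cong P_A\oplus\mathbb Z^{\kappa_1},\qquad G_1/\langle u_A\rangle\cong Q_A\oplus\mathbb Z^{\kappa_1-1}.\tag{6}$$

**Lemma 5.2.** *Let $u\in G$, where $G\cong P_A\oplus\mathbb Z^n$ and $G/\langle u\rangle\cong Q_A\oplus\mathbb Z^{n-1}$ for some $n\ge1$. Then*
$$(K_0(\mathcal D_A),[1])\cong(G\oplus\mathbb Z^{(\infty)},(u,0)).$$

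*Proof.* By (6) and Lemma 5.1, $(G\oplus\mathbb Z^{\kappa_1},(u,0))\cong(G_1\oplus\mathbb Z^n,(u_A,0))$. Add $\mathbb Z^{(\infty)}$ to both sides and use (5). ∎

**Proof of C(1) and C(2).** By Theorem A, the algebras are unital UCT Kirchberg algebras. By Theorem B, $P_A$ determines both K-groups. Conversely, the torsion subgroup of $P_A$ is that of $K_0$, and its rank is that of $K_1$. This proves C(1).

Suppose $P_A\cong P_{A'}$ and $Q_A\cong Q_{A'}$. By (6) for $A'$, Lemma 5.2 applies with $(G,u)$ equal to the pair $(G_1,u_{A'})$ belonging to $A'$. So the pointed $K_0$-groups agree, and $\mathcal D_A\cong\mathcal D_{A'}$.

Conversely, $\mathcal D_A$ determines $Q_A$. By (5) and (6), the torsion subgroup of $Q_A$ is that of $K_0(\mathcal D_A)/\langle[1]\rangle$. By (6), its rank is $\operatorname{rank}P_A+1$ if $[1]$ has finite order, and $\operatorname{rank}P_A$ otherwise. ∎

**Proof of Corollary D.** Subtracting two relations (1) shows that $e_k=e_{k'}$ whenever $(A^tA)(k,k')>0$. So all $e_k$ equal a single element $e$, and the relations become $d_je=z$ for all $j$. Hence $P_A\cong\mathbb Z/g$ and $Q_A\cong\mathbb Z/h$, and Theorems B and C apply. The matrix $F$ has $(g,h)=(1,1)$.

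In a uniformly random 0–1 matrix, each entry of $A^2$ or $A^tA$ vanishes with probability at most $(3/4)^{N-2}$. So both matrices are strictly positive with probability tending to $1$. The column sums are independent binomial variables. Each takes each of the values $\lfloor N/2\rfloor$ and $\lfloor N/2\rfloor+1$ with probability at least $c/\sqrt N$, for an absolute constant $c>0$. With probability tending to $1$ both values occur, and then $g=h=1$. ∎

## 6. The range of the invariant

Along an unbranched path, (1) is a linear recurrence of period six. A path of length six therefore transmits a value unchanged, and a path of length three reverses its sign. We use this to encode a prescribed system of linear equations in a strongly connected graph.

**Proposition 6.1.** *Let $n\ge0$, and let $a_1,\dots,a_n,b_0,\dots,b_n$ be nonnegative integers. There is a primitive non-permutation 0–1 matrix $A$ such that*
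$$Q_A\cong\langle\,y_1,\dots,y_n,z\mid b_0z=0,\ \ a_vy_v=b_vz\ \ (1\le v\le n)\,\rangle,$$
*by an isomorphism preserving $z$.*

*Proof.* Start with vertices $o,p,1,\dots,n$, called *nodes*. An *$\ell$-wire* is a directed path of length $\ell$ from a node to a node, whose $\ell-1$ interior vertices are new and lie on no other wire. Attach the following wires.

* **Into $p$:** three 3-wires from $o$.
* **Into each $v\in\{1,\dots,n\}$:** $a_v+1$ wires of length 6 from $v$, one 3-wire from $o$, and $a_v+b_v+1$ wires of length 3 from $p$.
* **Into $o$:** one 1-wire and one 2-wire from $o$, one 3-wire and one 6-wire from each $v\in\{1,\dots,n\}$, and $2n+1+b_0$ wires of length 3 from $p$.

Only one wire has length 1, so the graph has no parallel edges. It is strongly connected, has a loop, and has more than one vertex. Its adjacency matrix $A$ is therefore a primitive non-permutation 0–1 matrix.

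We simplify the presentation (1). For each node $w$, put $\xi_w=e_w-z$, and introduce a new generator $y_w$ with the defining relation
$$y_w+z=\sum_iA(i,w)e_i.\tag{7}$$

Consider a wire $v=i_0,i_1,\dots,i_\ell=w$. Put $g_{-1}=y_v$ and $g_k=e_{i_k}-z$ for $0\le k\le\ell$. Each interior vertex has just one predecessor. So, given (7), the relations (1) for the edges of this wire are exactly
$$g_{k+1}=g_k-g_{k-1}\qquad(0\le k<\ell).$$
The solution $g_{-1},g_0,g_1,\dots,g_6$ of this recurrence is
$$y_v,\quad \xi_v,\quad \xi_v-y_v,\quad -y_v,\quad -\xi_v,\quad y_v-\xi_v,\quad y_v,\quad \xi_v.$$

The first $\ell-1$ relations eliminate the interior generators. The last one prescribes $\xi_w$. The wire also contributes $e_{i_{\ell-1}}=z+g_{\ell-1}$ to the right side of (7). This gives the following table.

| Length | Remaining relation | Contribution to (7) |
|---|---|---|
| 1 | $\xi_w=\xi_v-y_v$ | $z+\xi_v$ |
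| 2 | $\xi_w=-y_v$ | $z+\xi_v-y_v$ |
| 3 | $\xi_w=-\xi_v$ | $z-y_v$ |
| 6 | $\xi_w=\xi_v$ | $z+y_v$ |

So $Q_A$ is presented by $z$ and the $\xi_w,y_w$, subject to one relation from the middle column for each wire and one relation (7) for each node.

The 1-wire and the 2-wire at $o$ give $y_o=0$ and $\xi_o=0$. Every other wire gives $\xi_w=\pm\xi_v$, and every node receives a wire from $o$. Thus the wire relations together are equivalent to
$$y_o=0,\qquad \xi_w=0\ \text{ for all nodes }w.$$

Every wire from $o$ now contributes $z$. At $p$, relation (7) reads $y_p+z=3z$. This eliminates $y_p=2z$, and every wire from $p$ then contributes $-z$.

At $v\in\{1,\dots,n\}$, relation (7) reads
$$y_v+z=(a_v+1)(y_v+z)+z-(a_v+b_v+1)z,$$
which is $a_vy_v=b_vz$. At $o$, it reads
$$z=2z+2nz-(2n+1+b_0)z,$$
which is $b_0z=0$. No other relations remain. ∎

**Proof of C(3).** Necessity follows from Theorems A and B, since $\kappa=\infty$.

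For sufficiency, let $\mathcal B$ be as in the statement. Write $H\oplus\mathbb Z^r\cong\bigoplus_{v=1}^n\mathbb Z/a_v$ with $a_v\ge0$, and put
$$G=\mathbb Z\oplus\bigoplus_{v=1}^n\mathbb Z/a_v.$$
Every element of $\mathbb Z^{(\infty)}$ is a nonnegative multiple of a member of some basis. So there is $b=(b_0,\dots,b_n)\in G$, represented by nonnegative integers, such that
$$(K_0(\mathcal B),[1])\cong(G\oplus\mathbb Z^{(\infty)},(b,0)).$$

Take $A$ from Proposition 6.1. Then $P_A\cong\bigoplus_v\mathbb Z/a_v$, so $K_1(\mathcal D_A)\cong\mathbb Z^r$ and $G\cong P_A\oplus\mathbb Z$.

Up to signs, the square presentation matrices of $Q_A$ and $G/\langle b\rangle$ are transposes of each other. Hence $G/\langle b\rangle\cong Q_A$. Lemma 5.2 now gives $(K_0(\mathcal D_A),[1])\cong(K_0(\mathcal B),[1])$. By the Kirchberg–Phillips theorem, $\mathcal D_A\cong\mathcal B$. ∎

## 7. Proof of Theorem A(4)

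Suppose first that $A$ is a permutation matrix, and impose (R4) only for $|\mu|=1$. As in Lemma 2.1, $E_\mu=0$ for inadmissible $\mu$, and $E_\mu=\sum_jE_{\mu j}$. So $E_\mu=E_{\mu_1}$ for admissible $\mu$, and $T_{\mu_1}E_{\mu_2\cdots\mu_k}=T_{\mu_1}$ by (R3). Thus (R4) for $\mu$ reduces to (R4) for $\mu_1$, and finitely many relations suffice.

Now suppose that $A$ is not a permutation matrix. Then some symbol has at least two successors. Choose a successor $\phi(j)$ of each symbol $j$. For $k\ge1$ consider the finite set
$$Y_k=\{x\in X:x_{n+1}=\phi(x_n)\text{ for all }n\ge k\},$$
which satisfies $\sigma Y_k\subseteq Y_k$. For $x\in Y_k$ with $A(i,x_1)=1$, let $\tau_i(x)$ be the point of $Y_k$ that agrees with $ix$ in its first $k$ coordinates.

Form a graph on $Y_k$ with edges $x\to\sigma x$ labelled $\alpha_{x_1}$ and edges $x\to\tau_i(x)$ labelled $\beta_i$. Every vertex receives an edge, since $x=\tau_{x_1}(\sigma x)$.

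Let $\mathcal H_x=\ell^2(\mathbb N)$ for each vertex $x$. For each edge $x\to x'$ choose an isometry $\mathcal H_x\to\mathcal H_{x'}$, so that the ranges belonging to the edges into $x'$ decompose $\mathcal H_{x'}$ orthogonally. On $\bigoplus_x\mathcal H_x$, let $s_\gamma$ be the sum of the isometries labelled $\gamma$. Let $\pi_k(f)$ act on $\mathcal H_x$ as the scalar $f(x)$. Call this the *$k$-th model*.

In the $k$-th model, (2) holds for every $f$ that depends only on the first $k$ coordinates. Also $E_\mu=\pi_k(\chi_\mu)$ for all $\mu$, and all $S_i$ are nonzero. However, there is an admissible word $\nu$ of length $k+1$ with $\nu_{k+1}\ne\phi(\nu_k)$, and $E_\nu=0$ in the model. Since $E_\nu\neq0$ in $\mathcal D_A$, part A(1) shows that the model is not an $A$-family.

Let $R$ be a \*-polynomial in the generators that vanishes in $\mathcal D_A$. Finitely many applications of (2) to locally constant functions rewrite it as
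$$R=\sum_{v,w}s_vf_{v,w}s_w^*,$$
where all the words $w$ have the same length and $f_{v,w}=(s_v^*s_v)f_{v,w}(s_w^*s_w)$. In $\mathcal D_A$, the gauge action separates the terms according to $|v|$. Multiplying each homogeneous part by $s_v^*$ on the left and $s_w$ on the right then shows that every $f_{v,w}$ is zero.

The same finite rewriting is valid in the $k$-th model for all large $k$, so $R$ vanishes there. Hence any finite set of \*-polynomial relations that hold in $\mathcal D_A$ also holds in a model that is not an $A$-family. ∎

**Remark 7.1.** The arXiv version of [M1] states (R4) for admissible words of length greater than one, while its proof also uses the length-one case, equation (3.5) there. That case must be included among the relations.

To see this, take $A=F$. Carry out the construction above on the countable set of sequences $w222\cdots$ with $w2$ admissible, using $\tau_i(x)=ix$. Every vertex receives an edge, and (R1)–(R3) hold. The word $221$ occurs in none of these sequences, so (R4) holds for all admissible words of length greater than one. But $E_{22}\ne0$ in this representation, whereas $E_{22}=0$ in $\mathcal D_F$.
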